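\documentclass[aps,prx,preprint,amsmath,amssymb]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mo}{M^\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ue}{\mathbf e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\teq}{\tau_{\mathrm{eq}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The entropic barrier in the discrete nonlinear Schr\"odinger equation:
\texorpdfstring{\\[2mm]\large}{} A short proof of the relaxation bounds, with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Brownian motion on the microcanonical surface of the discrete nonlinear Schr\"odinger equation with $N$ sites relaxes in a time $\teq$ of order one when the energy density $\eps$ is below $2$, and in a time $e^{\Theta(\sqrt N)}$ when it is above. Arezzo and Scardicchio proved this by bounding the spectral gap from both sides, the lower bounds resting on a Bochner--Reilly argument on domains with corners. We give a short proof of all their bounds. For $\eps<2$ we differentiate Pr\'ekopa's inequality twice and integrate by parts once. For $\eps\ge2$ we join each configuration to a typical one by changing the occupations one at a time. Neither argument uses curvature, eigenfunctions or boundary regularity. Both give stronger bounds than the original ones. In particular, $\ln\teq/\sqrt N\to(\sqrt2-1)\sqrt{\eps-2}$ for every $\eps>2$, as Arezzo and Scardicchio conjectured.
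\end{abstract}

\maketitle

\section{Introduction}

A system can be slow to equilibrate even when it has no energy barrier to climb. It is enough that the passages between its typical states have a very small volume. Exhibiting one narrow passage shows that relaxation is slow. Determining how slow is harder, because every other possible trap in a space of large dimension has to be excluded.

The discrete nonlinear Schr\"odinger equation (DNLSE) is a model in which this can be done. Above a critical energy density, a single site of a typical microcanonical configuration carries a finite fraction of the energy \cite{Rumpf,Chatterjee,GILM}. The microcanonical surface then consists of $N$ chambers, one for each position of this condensate, joined by narrow necks. Brownian motion on the surface was studied as a model of the dynamics in \cite{ABPSV}. Recently Arezzo and Scardicchio \cite{AS} proved that its relaxation time is bounded in the fluid phase and stretched exponential in the condensed phase.

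Most of their work goes into the lower bounds on the spectral gap. They apply Reilly's formula on domains with corners, which calls for a regularity theorem for eigenfunctions, a Hardy inequality at the singularities of an auxiliary vector field, and a study of the corners. In the condensed phase this controls only a small cap deep inside each chamber. The estimate is then carried to two larger caps, with a loss in the exponent.

Here we replace this chain by two independent arguments. In the fluid phase we use the fact that the surface is part of the boundary of a convex set, so that Pr\'ekopa's theorem applies, whatever the corners are. At and above the critical energy we treat a whole chamber at once by canonical paths. The only large deviation estimate needed is one tail bound for a sum of independent variables, which also gives the upper bound on the gap. The paths lose nothing on the scale $\sqrt N$, so the two exponents agree.

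Several ideas of \cite{AS} are kept, and we point them out where they appear, but none of its results is used. We quote Pr\'ekopa's theorem, the central limit theorem and the density of smooth functions in $H^1$. For the upper bound in the fluid phase we also quote the equivalence of ensembles, as does \cite{AS}.

Section~\ref{sec:model} states the results, and Section~\ref{sec:geometry} sets up coordinates for $\eps\ge2$. The upper bounds are proved in Section~\ref{sec:upper}. The lower bound for $\eps<2$ is proved in Section~\ref{sec:lower}, which can be read directly after Section~\ref{sec:model}, and the one for $\eps\ge2$ in Sections~\ref{sec:paths}--\ref{sec:completion}.

\section{The model and the results}\label{sec:model}

Let $q_j=|\psi_j|^2$ be the occupations of the $N\ge5$ sites, and let $1<\eps<N$. Fixing the mass and the on-site energy of the DNLSE gives the surface
\[
M=\Big\{q\in[0,\infty)^N:\ \sum_jq_j=N,\ \sum_jq_j^2=N\eps\Big\}.
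\]
It lies on the sphere of centre $\one=(1,\dots,1)$ and radius $R=\sqrt{N(\eps-1)}$. Let $\mu$ be its normalised area, and $\Mo$ the part where all coordinates are positive. Reflected Brownian motion on $M$ has relaxation time $\teq=2/\lambda_1$, where
\begin{equation}\label{eq:lambda1}
\lambda_1=\inf\Big\{\frac{\cE(f)}{\Var_\mu f}:\ f\in H^1(\Mo),\ \Var_\mu f>0\Big\},
\qquad \cE(f)=\int_M|\nabla f|^2d\mu .
\end{equation}
The functions of $H^1(\Mo)$ that are smooth in $\Mo$ are dense, with no assumption on the boundary \cite{MeyersSerrin}. In the lower bounds, $f$ always denotes such a function.

For $1<\eps<2$, let $p(t)\propto e^{-\eta t-\beta t^2}$ be the probability density on $[0,\infty)$ with mean $1$ and second moment $\eps$. Put
\begin{equation}\label{eq:MF}
\lambda_{\rm MF}=\inf_\varphi\frac{\int_0^\infty\varphi'(t)^2p(t)\,dt}{\Var_p\varphi}.
\end{equation}
This is the first nonzero Neumann eigenvalue of $-\varphi''+(\eta+2\beta t)\varphi'$. For $\eps\ge2$ put
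\[
a=\sqrt{\eps-2},\qquad b=(\sqrt2-1)\,a .
\]

The upper bounds of \cite{AS} are $\limsup_N\lambda_1\le\lambda_{\rm MF}$ for $\eps<2$, and $\lambda_1\le e^{-b\sqrt N+O(\ln N)}$ for $\eps>2$. We prove them as Theorem~\ref{thm:upper}. The lower bounds of \cite[Theorem~V.1]{AS} are
\begin{equation}\label{eq:AS}
\lambda_1\ge
\begin{cases}
(2-\eps)^2/[100(\eps-1)], & 1<\eps<2,\ \ N(2-\eps)^2\ge2000,\\
c\,N^{-4}\exp\{-16N^{1/3}\}, & \eps=2,\ \ N\text{ large},\\
c_\eps N^{-C_\eps}\exp\{-a\sqrt N-16(N/a^2)^{1/4}\},\quad & \eps>2,\ \ N\text{ large}.
\end{cases}
\end{equation}
Theorem~\ref{thm:lower} implies all three. It lowers the threshold $2000$ to $64$ in the first line, the constant $16$ to $6$ in the second, and the leading coefficient $a$ to $b$ in the third. The two theorems therefore give
\begin{equation}\label{eq:sharp}
\lim_{N\to\infty}\frac{\ln\teq}{\sqrt N}=(\sqrt2-1)\sqrt{\eps-2}\qquad(\eps>2),
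\end{equation}
which is the conjecture made in \cite{AS}.

\section{Geometry of the microcanonical surface}\label{sec:geometry}

Whenever $\eps\ge2$, as in this section, $\eps$ is fixed, $N$ is large, and the constants in $O(\cdot)$ depend only on $\eps$.

\subsection{The surface and its coordinates}

We describe the cap $U=\{q\in\Mo:\ q_N>\eps\}$ by the other $n=N-1$ occupations, taken up to a common factor. This is a homogeneous version of the chart in \cite[Lemma~VI.1]{AS}. Leaving the factor free makes the reference measure a product.

Put $\gamma=1-\eps/N$. For $x\in(0,\infty)^n$ let
\[
S(x)=\sum_jx_j,\qquad Q(x)=\frac\eps N\,S(x)^2-\gamma|x|^2,\qquad d\nu=e^{-S(x)}dx .
\]
Under $\nu$ the $x_j$ are independent standard exponential variables. On the cone $\Gamma=\{x\in(0,\infty)^n:\ Q(x)>0\}$ define
\begin{equation}\label{eq:chart}
h=\sqrt Q,\qquad q(x)=\eps\,\ue_N+(N-\eps)\,\frac{(x,h)}{S+h},\qquad d\omega=\frac{e^{-h}}h\,d\nu ,
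\end{equation}
where $\ue_j$ is the $j$th unit vector. The function $h$ plays the role of the height of the condensate. Let $\Gamma_0=\{x\in\Gamma:\ |S+h-N|\le2\sqrt N\}$.

\begin{lemma}[coordinates]\label{lem:chart}\leavevmode
\begin{enumerate}
\item[(1)] The map $q$ sends $\Gamma$ onto $U$. There is $Z=Z(N,\eps)>0$ such that, for every measurable $\Phi\ge0$,
\[
\int_\Gamma\Phi(q(x))\,d\omega=Z\int_U\Phi\,d\mu\le2\int_{\Gamma_0}\Phi(q(x))\,d\omega .
\]
\item[(2)] On $\Gamma$ we have $|\partial_kq|\le2N/h$. Moreover $\int dx_k/h\le4$ on the intersection of $\Gamma$ with any line parallel to $\ue_k$.
\item[(3)] If $x\in\Gamma$ and $S(x)=N+O(\sqrt N)$, and in particular if $x\in\Gamma_0$, then
\[
q_N=h+O(1),\qquad q_j=x_j+O(1)\ \ (j\le n),\qquad h^2+|x|^2-2n=a^2N+O(\sqrt N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cone over $\Mo$ is the zero set of $g(\zeta)=|\zeta|^2-\frac\eps N(\sum_j\zeta_j)^2$ in $(0,\infty)^N$. We compute the coarea measure $\delta(g)\,d\zeta$ in two ways.

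First write $\zeta=\theta q$ with $\sum_jq_j=N$. Then $d\zeta\propto\theta^{N-1}d\theta\,dq$ and $g=\theta^2(|q|^2-N\eps)$, so $\delta(g)\,d\zeta\propto\theta^{N-3}d\theta\,d\mu$.

Next write $\zeta=(x,t)$. Then
\[
\tfrac12\partial_tg=\gamma t-\tfrac\eps NS=\theta(q_N-\eps),\qquad
\gamma g=\big(\gamma t-\tfrac\eps NS\big)^2-Q(x).
\]
So the cone over $U$ is the graph $\gamma t=\frac\eps NS+h$ over $\Gamma$, and there $\delta(g)\,d\zeta=dx/(2h)$. On this graph $r:=S+h=\gamma(S+t)=(N-\eps)\theta$, and hence $\zeta/\theta=q(x)$.

It follows that $d\omega\propto e^{-r}r^{N-3}dr\,d\mu$ on $(0,\infty)\times U$. Under this Gamma law $(r-N)^2$ has mean $N+2\le2N$, so $|r-N|\le2\sqrt N$ has probability at least $\frac12$.

(2) We have $h|\partial_kh|=|\frac\eps NS-\gamma x_k|\le S$. The vector $(x,h)$ has $\ell^1$ norm $S+h$, so
\[
|\partial_kq|\le2N\,\frac{1+|\partial_kh|}{S+h}\le\frac{2N}h .
\]
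As a function of $x_k$, $Q$ is a quadratic polynomial with leading coefficient $-(1-2\eps/N)$. The integral of $Q^{-1/2}$ between its roots is $\pi(1-2\eps/N)^{-1/2}\le4$.

(3) Use $h^2+\gamma|x|^2=\eps S^2/N$. When $S=O(N)$ it shows that $h$ and $|x|$ are $O(\sqrt N)$, so the hypothesis holds on $\Gamma_0$. It also gives the last relation. The first two follow from $(N-\eps)/(S+h)=1+O(N^{-1/2})$.
\end{proof}

\subsection{Areas}

Lower bounds on areas will come from the set of typical points
\[
G=\Big\{y\in(0,\infty)^n:\ \sqrt n\le S(y)-n\le2\sqrt n,\ \ \big||y|^2-2n\big|\le\sqrt n,\ \ \max_jy_j\le2\ln n\Big\}.
\]
The last condition fails with $\nu$-probability at most $1/n$. The pair $(y_1,y_1^2)$ has a nondegenerate covariance, so the central limit theorem shows that $\nu(G)$ is bounded below by a positive constant. On $G$ we have $Q(y)=a^2N+2\eps(S(y)-n)-(|y|^2-2n)+O(1)$. Therefore
\begin{equation}\label{eq:G}
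a^2N+\sqrt N\le Q(y)\le a^2N+O(\sqrt N)\qquad(y\in G),
\end{equation}
and in particular $G\subset\Gamma$.

Upper bounds will come from the tail of the excess energy. Put
\begin{equation}\label{eq:D}
\xi_\kappa(t)=t^2-2-\kappa(t-1),\qquad
D(x)=\max_{0\le\kappa\le4\eps}\Big(\sum_j\xi_\kappa(x_j)\Big)_+^{1/2},\qquad v=20(\eps-1)^2,
\end{equation}
where $t_+=\max(t,0)$. Taking $\kappa=0$ gives $D^2\ge|x|^2-2n$. The other values of $\kappa$ will absorb fluctuations of the mass. The next lemma says that an excess $u^2$ costs about as much as one coordinate of size $u$. Its proof is the usual truncation argument for stretched-exponential tails \cite{Nagaev,BKLP}, and it holds for any number $n$ of coordinates.

\begin{lemma}[tail bound]\label{lem:tail}
There is $u_0=u_0(\eps)$ such that, for $n\ge2$ and $u\ge u_0$,
\begin{equation}\label{eq:tail}
\nu(D\ge u)\le2\big(nu^6+e^{vn/u^2}\big)e^{-u}.
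\end{equation}
Consequently
\begin{equation}\label{eq:moment}
\int_{\{S\le3n\}}e^{D}\,d\nu\le\exp\big\{(vn)^{1/3}+O(\ln n)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The maximum in \eqref{eq:D} is attained at $\kappa=0$ or at $\kappa=4\eps$. Fix one of these values and write $\xi=\xi_\kappa$. Under $e^{-t}dt$, $\xi$ has mean zero and variance $4+(\kappa-4)^2\le v$.

Let $\ell=u-6\ln u$. Some $x_j$ exceeds $\ell$ with probability at most $nu^6e^{-u}$. For large $u$ we have $\xi>0$ beyond $\ell$, so $\int_0^\ell\xi e^{-t}dt\le0$. The inequality $e^r\le1+r+\frac12r^2e^{r_+}$ then gives
\[
\int_0^\ell e^{\xi/u-t}\,dt\le1+\frac1{2u^2}\int_0^\ell\xi^2e^{\xi_+/u-t}\,dt .
\]
For $u\ge4\eps$ the last exponent is at most $1-t(u-t)/u$. On $[0,u/2]$ this is at most $1-t/2$, so that part of the integral tends to the variance of $\xi$ by dominated convergence. On $[u/2,\ell]$ it is at most $O(1)-6\ln u$, so that part is $O(1/u)$. Hence the left side is at most $e^{v/u^2}$ for large $u$. By Markov's inequality,
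\[
\nu\Big(\sum_j\xi(x_j)\ge u^2,\ \max_jx_j\le\ell\Big)\le e^{-u+vn/u^2},
\]
and \eqref{eq:tail} follows.

For \eqref{eq:moment} we may take $n$ large. Then $D\le4n$ on $\{S\le3n\}$. With $u_1=(vn)^{1/3}$, the integral is at most $e^{u_1}+\int_{u_1}^{4n}e^u\,\nu(D\ge u)\,du$. Now apply \eqref{eq:tail}, noting that $vn/u^2\le u_1$ for $u\ge u_1$.
\end{proof}

\section{\texorpdfstring{Upper bound on $\lambda_1$}{Upper bound on lambda1}}\label{sec:upper}

\begin{theorem}[upper bounds]\label{thm:upper}\leavevmode
\begin{enumerate}
\item[(i)] For fixed $1<\eps<2$, $\limsup_{N\to\infty}\lambda_1\le\lambda_{\rm MF}$.
\item[(ii)] For fixed $\eps>2$, $\lambda_1\le\exp\{-b\sqrt N+O(\ln N)\}$.
\end{enumerate}
\end{theorem}

In both phases we test \eqref{eq:lambda1} with a function $f=\varphi(q_N)$, for which $|\nabla f|\le|\varphi'(q_N)|$.

\subsection{\texorpdfstring{The fluid phase: $\eps<2$}{The fluid phase}}

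Here the argument is that of \cite{AS}. By \cite[Theorem~1.1]{Chatterjee}, the density $p$ exists and is unique, and the law of $q_N$ under $\mu$ converges weakly to $p(t)\,dt$. So $\limsup_N\lambda_1$ is at most the quotient in \eqref{eq:MF} for every nonzero smooth $\varphi$ of bounded support in $[0,\infty)$. These functions are dense in $H^1(p)$, which proves (i). \qed

\subsection{\texorpdfstring{The condensed phase: $\eps>2$}{The condensed phase}}

Following \cite{AS}, we place a ramp at the height
\begin{equation}\label{eq:T}
T=a\sqrt{N/2},\qquad\text{for which}\qquad 2T-a\sqrt N=b\sqrt N .
\end{equation}
At this height two sites share the excess energy equally. Let $f=\min\{1,(q_N-T)_+\}$. Since $q_N$ has mean $1$, we have $\mu(f\ne0)\le1/T\le\frac12$. By Cauchy--Schwarz $\Var_\mu f\ge\frac12\int f^2d\mu$, and therefore
\[
\lambda_1\le\frac{2\,\mu(T\le q_N\le T+1)}{\mu(q_N\ge T+1)} .
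\]
Suppose that $x\in\Gamma_0$ and $T\le q_N(x)\le T+1$. Lemma~\ref{lem:chart}(3) gives $h=T+O(1)$ and $|x|^2-2n=T^2+O(\sqrt N)$, so $D\ge T-O(1)$. By Lemma~\ref{lem:chart}(1) and \eqref{eq:tail},
\[
Z\mu(T\le q_N\le T+1)\le e^{-T+O(1)}\,\nu\big(D\ge T-O(1)\big)\le e^{-2T+O(\ln N)} .
\]
On $G$, \eqref{eq:G} gives $h=a\sqrt N+O(1)$, and so $q_N\ge T+1$. Hence
\[
Z\mu(q_N\ge T+1)\ge\omega(G)\ge e^{-a\sqrt N-O(\ln N)} .
\]
Dividing the two estimates proves (ii). \qed

\section{Lower bounds and a convexity criterion}\label{sec:lower}

\begin{theorem}[lower bounds]\label{thm:lower}\leavevmode
\begin{enumerate}
\item[(i)] For $1<\eps<2$ and every $N\ge5$,
\[
\lambda_1\ge\frac1{\eps-1}\Big(\frac{(2-\eps)^2}{24}-\frac2N\Big).
\]
\item[(ii)] For fixed $\eps\ge2$ and $N$ large,
\[
\lambda_1\ge\exp\big\{-b\sqrt N-6(\eps-1)^{2/3}N^{1/3}\big\}.
\]
\end{enumerate}
\end{theorem}

If $N(2-\eps)^2\ge64$, part (i) gives $\lambda_1\ge(2-\eps)^2/[96(\eps-1)]$, which implies the first line of \eqref{eq:AS}. Part (ii) implies the other two, because $b=0$ at $\eps=2$ and $b<a$ for $\eps>2$. This section proves (i).

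\subsection{The criterion}

Let $\Sigma=\{q\in[0,\infty)^N:\ \sum_jq_j=N\}$ be the simplex and $E(q)=|q|^2/N$ the energy density, so that $M=\{q\in\Sigma:\ E=\eps\}$. For functions and fields on $\Sigma$, the gradient, the divergence and the measure $dq$ are those of its hyperplane.

Pr\'ekopa's theorem \cite{Prekopa} states that if $\Psi\ge0$ is log-concave on $\R^d\times\R$, then $t\mapsto\int\Psi(q,t)\,dq$ is log-concave. Its second variation is known to give Poincar\'e-type inequalities, both in $\R^d$ \cite{BobkovLedoux,CEK} and on the boundary of a convex body \cite{Colesanti,KM}. Inequality \eqref{eq:second} below is a smoothed form of the boundary inequality. We combine it with the integration by parts that Rugh used to express the microcanonical inverse temperature as the mean of a divergence \cite{Rugh}. The quantity $\dv X-|X|^2$ that results also appears in the criterion of \cite{AS}, with different conditions on $X$.

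\begin{proposition}[convexity criterion]\label{prop:criterion}
Let $\Lambda>0$ and $\eps'>\eps$. Suppose that $X$ is a smooth vector field on $\{q\in\Sigma:\ \eps<E<\eps'\}$ such that
\begin{equation}\label{eq:field}
\sum_jX_j=0,\qquad \sum_jq_jX_j=1,\qquad X_j=0\ \text{ where }q_j=0,
\end{equation}
and that $\dv X-|X|^2\ge\Lambda$. Then $\lambda_1\ge\Lambda/2$.
\end{proposition}

\begin{proof}
We prove a Poincar\'e inequality on a thin shell just outside $M$. Let $w=\frac12|q-\one|^2=\frac N2(E-1)$. For small $\delta>0$, let $\rho$ be a smooth log-concave bump function with support $[\frac12R^2+\delta,\frac12R^2+2\delta]$. Its tail $\chi(s)=\int_s^\infty\rho$ is nonincreasing, and is log-concave by Pr\'ekopa's theorem. Let $u$ be smooth on the hyperplane, with $\int_\Sigma u\,\rho(w)\,dq=0$.

\emph{The second variation.} For $\vartheta>0$ put
\[
W(q,t)=w+tu+\tfrac12t^2\big(|\nabla u|^2+\vartheta\big).
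\]
At $t=0$ its Hessian is the positive definite form $(\dot q,\dot t)\mapsto|\dot q+\dot t\,\nabla u|^2+\vartheta\dot t^2$. By compactness, $W$ is convex on $\Sigma\times[-t_0,t_0]$ for some $t_0>0$, and $\chi(W)$ is log-concave there. By Pr\'ekopa's theorem, $V(t)=\int_\Sigma\chi(W)\,dq$ is log-concave near $0$. Since $V(0)>0$ and $V'(0)=-\int_\Sigma u\,\rho(w)\,dq=0$, we get $V''(0)\le0$. As $\vartheta\to0$ this becomes
\begin{equation}\label{eq:second}
-\int_\Sigma u^2\rho'(w)\,dq\le\int_\Sigma|\nabla u|^2\rho(w)\,dq .
\end{equation}

\emph{Integration by parts.} By \eqref{eq:field}, $X\cdot\nabla w=1$, and the smooth field $u^2\rho(w)X$ has no flux through the faces of $\Sigma$. So the left side of \eqref{eq:second} equals $\int_\Sigma\dv(u^2X)\,\rho(w)\,dq$. Also
\[
\dv(u^2X)=u^2\dv X+2u\,X\cdot\nabla u\ge\big(\dv X-|X|^2\big)u^2-|\nabla u|^2 .
\]
Therefore
\begin{equation}\label{eq:shell}
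\Lambda\int_\Sigma u^2\rho(w)\,dq\le2\int_\Sigma|\nabla u|^2\rho(w)\,dq .
\end{equation}

\emph{Return to $M$.} Let $P(q)=\one+R(q-\one)/|q-\one|$ be the radial projection. On the compact shell that supports $\rho(w)$ in $\Sigma$, it moves every point strictly towards $\one$, hence into $\Mo$. So we may take $u=f\circ P-\mathrm{const}$ near the shell, and there $|\nabla u|\le|\nabla f|\circ P$.

In polar coordinates around $\one$, the image of $\rho(w)\,dq$ under $P$ is a constant multiple of $g_\delta\,d\mu$. Here $g_\delta(q)\in[0,1]$ is the fraction of the radial weight, on the ray from $\one$ through $q$, that lies in $\Sigma$. Thus \eqref{eq:shell} gives $\Lambda\min_c\int(f-c)^2g_\delta\,d\mu\le2\cE(f)$. For each $q\in\Mo$ we have $g_\delta(q)=1$ once $\delta$ is small. Dominated convergence yields $\Lambda\Var_\mu f\le2\cE(f)$.
\end{proof}

\subsection{\texorpdfstring{The field for $1<\eps<2$}{The field for 1<eps<2}}

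We let mass flow from the small occupations to the large ones, with a bounded mobility $m_j$ that vanishes at empty sites. With $\sigma=(2-\eps)/6$, set
\[
m_j=\frac{\sigma q_j}{1+\sigma q_j},\qquad c=\frac{\sum_jm_jq_j}{\sum_jm_j},\qquad
Y_j=m_j(q_j-c),\qquad J=\sum_jm_j(q_j-c)^2 .
\]
A rational factor like $m_j$ occurs in the profile used in \cite[Section~V]{AS}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We take $X=Y/J$. Since $\sum_jY_j=0$ and $\sum_jq_jY_j=J$, it satisfies \eqref{eq:field}. If $J=0$, all nonzero coordinates are equal, so $N/E$ is an integer. Hence $X$ is smooth on $\{\eps<E<\eps'\}$ when $\eps'$ is close to $\eps$.

\emph{Sizes.} We have $0\le m_j\le1$, and $c$ minimises $t\mapsto\sum_jm_j(q_j-t)^2$. So
\begin{equation}\label{eq:J}
|Y|^2\le J\le|q-\one|^2=N(E-1).
\end{equation}
Moreover $c\le E$, because comparing term by term gives
\[
\sum_jm_j(q_j-E)\le\frac{\sigma}{1+\sigma E}\sum_jq_j(q_j-E)=0 .
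\]

\emph{Derivatives.} The identity $\sum_jY_j=0$ holds in a neighbourhood of $\Sigma$ in $\R^N$, so the divergence may be computed in $\R^N$. The derivative of $Y_j$ in $q_j$ at fixed $c$ is
\[
d_j=1-\frac{1+\sigma c}{(1+\sigma q_j)^2}\le1 .
\]
Differentiating $\sum_iY_i=0$ gives $\partial_jc=d_j/\sum_im_i$. Since $J$ is stationary in $c$, $\partial_jJ=(q_j-c)(m_j+d_j)$. Hence
\[
\dv Y=\sum_jd_j-\frac{\sum_jm_jd_j}{\sum_jm_j}\ge\sum_jd_j-1,\qquad Y\cdot\nabla J\le2J ,
\]
and, by \eqref{eq:J},
\begin{equation}\label{eq:div}
J\big(\dv X-|X|^2\big)=\dv Y-\frac{Y\cdot\nabla J+|Y|^2}J\ge\sum_jd_j-4 .
\end{equation}

\emph{The sign.} From $c\le E$ and $(1+r)^{-2}\le1-2r+3r^2$ for $r\ge0$, we get
\[
\frac1N\sum_jd_j\ge1-(1+\sigma E)(1-2\sigma+3\sigma^2E)=(2-E)\sigma-(E+3\sigma E^2)\sigma^2 .
\]
Since $\eps(2-\eps)\le1$, we have $\eps+3\sigma\eps^2\le\frac32\eps\le3$. So at $E=\eps$ the right side is at least $3\sigma^2=(2-\eps)^2/12$. By \eqref{eq:J}, \eqref{eq:div} and continuity in $E$, Proposition~\ref{prop:criterion} applies, with $\eps'$ close enough to $\eps$, to every $\Lambda$ such that
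\[
0<\Lambda<\frac1{\eps-1}\Big(\frac{(2-\eps)^2}{12}-\frac4N\Big).
\]
This proves (i), which is trivial when there is no such $\Lambda$.
\end{proof}

\section{\texorpdfstring{From canonical paths to the chambers, $\eps\ge2$}{From canonical paths to the chambers}}\label{sec:paths}

Let $B=N^{3/10}$, a scale between $N^{1/4}$ and $N^{1/3}$. We use the overlapping chambers
\[
C_i=\big\{q\in\Mo:\ q_i>\eps,\ \ q_i\ge\max_jq_j-B\big\}.
\]

\begin{proposition}[relaxation in a chamber]\label{prop:chamber}
For every $f$ and every $i$ there is a constant $c_i$ such that
\[
\int_{C_i}(f-c_i)^2d\mu\le K\,\cE(f),\qquad K=\exp\big\{(vN)^{1/3}+O(B)\big\}.
\]
\end{proposition}

By symmetry we take $i=N$. Let $A=\{x\in\Gamma_0:\ q(x)\in C_N\}$. By Lemma~\ref{lem:chart}(3),
\begin{equation}\label{eq:A}
\max_jx_j\le h(x)+2B\qquad(x\in A).
\end{equation}
We join each $x\in A$ to each $y\in G$ by changing the coordinates one at a time. A point $z$ of the path, together with the coordinates it leaves out, determines $x$ and $y$. This is the complementary encoding of Jerrum and Sinclair \cite{JS}. As in the knapsack problem \cite{MS}, the order of the changes must be chosen so that the path respects a constraint.

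The path may pass through points where $h(z)$ is much larger than $h(x)$, which have a small weight $e^{-h(z)}$. But the energy gained by the condensate is then found in the coordinates left out. By Lemma~\ref{lem:tail} this is rare enough to compensate.

\subsection{Step 1: a path that stays in the cone}

Fix $x\in A$ and $y\in G$, and consider
\[
L(z)=Q(z)-\frac\eps N\big(S(z)-S(x)\big)^2=\sum_j\Big(\frac{2\eps}NS(x)\,z_j-\gamma z_j^2\Big)-\frac\eps NS(x)^2 .
\]
It is a sum of concave functions of single coordinates, and $L\le Q$. We have $L(x)=Q(x)>0$, and $L(y)=Q(y)-O(1)>0$ by \eqref{eq:G}.

Let $\Delta_j$ be the change in $L$ when $x_j$ is replaced by $y_j$, and let $\bar\Delta$ be the mean of the $\Delta_j$. Let $j_0$ be the first index that minimises $\sum_{j\le j_0}(\Delta_j-\bar\Delta)$. In the cyclic order starting at $j_0+1$, all partial sums of $\Delta_j-\bar\Delta$ are nonnegative. (This is the cycle lemma \cite{Spitzer}.) Move the coordinates from $x_j$ to $y_j$ in this order, along $n$ segments. After $l$ segments,
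\[
L\ge L(x)+l\bar\Delta=\Big(1-\frac ln\Big)L(x)+\frac ln\,L(y)>0 .
\]
By concavity $L>0$ on the segments as well. So the whole path lies in $\Gamma$.

\subsection{Step 2: the height of the condensate along the path}

Label a segment by $(I,k)$, where $I$ is the set of coordinates already changed and $k$ is the moving one. The orders are cyclic, so at most $n^2$ labels occur among all the paths. Define a point $z$ of the segment and its complement $z'$ by
\[
(z_j,z'_j)=
\begin{cases}
(y_j,x_j),& j\in I,\\
(s,y_k),& j=k,\\
(x_j,y_j),& \text{otherwise},
\end{cases}
\]
where $s$ lies between $x_k$ and $y_k$. Both $S(z)$ and $S(z')$ are at most $S(x)+S(y)=2N+O(\sqrt N)$. We claim that
\begin{equation}\label{eq:height}
h(z)+s\le h(x)+x_k+D(z')+O(B).
\end{equation}

Let $\kappa=\eps(S(x)+S(z))/(\gamma N)$, which lies in $[0,4\eps]$, and write $\xi=\xi_\kappa$. Factoring $S(z)^2-S(x)^2$ gives the identity
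\[
\frac{Q(z)-Q(x)}\gamma=\sum_j\big(\xi(x_j)-\xi(z_j)\big)=\xi(x_k)-\xi(s)+\sum_j\xi(z'_j)-\sum_j\xi(y_j).
\]
Here $\sum_j\xi(z'_j)\le D(z')^2$, and $\sum_j\xi(y_j)=O(\sqrt N)$ because $y\in G$. The term $\xi(x_k)-\xi(s)=(x_k-s)(x_k+s-\kappa)$ is at most $2x_k(x_k-s)$ if $s\le x_k$. If $s>x_k$, then $s\le y_k\le2\ln n$, and the term is at most $\kappa s=O(\ln N)$. Using \eqref{eq:A} to complete the square,
\begin{align*}
h(z)^2&\le h(x)^2+2x_k(x_k-s)_++D(z')^2+O(\sqrt N)\\
&\le\big(h(x)+2B+(x_k-s)_+\big)^2+D(z')^2+O(\sqrt N).
\end{align*}
Take square roots and use $(x_k-s)_+\le x_k-s+2\ln n$. This proves \eqref{eq:height}.

\subsection{Step 3: averaging over the paths}

Let $F=f\circ q$ and $H=|\nabla f|^2\circ q$. By Lemma~\ref{lem:chart}(2) and Cauchy--Schwarz, the squared increment of $F$ along one segment is at most $16N^2\int H(z)\,ds/h(z)$. Summing over the $n$ segments of the path,
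\begin{equation}\label{eq:path}
\big(F(x)-F(y)\big)^2\le16N^3\sum_{(I,k)}\int H(z)\,\frac{ds}{h(z)} .
\end{equation}
We integrate this against $\omega(dx)\,\nu(dy)$ on $A\times G$, one label at a time, over the pairs whose path uses that label.

For a fixed label, $(x,y,s)\mapsto(z,z',x_k)$ is a permutation of $2n+1$ coordinates. So it preserves Lebesgue measure, and $S(x)+S(y)+s=S(z)+S(z')+x_k$. By \eqref{eq:height},
\begin{align*}
\omega(dx)\,\nu(dy)\,\frac{ds}{h(z)}
&=e^{h(z)+s-h(x)-x_k}\;\omega(dz)\,\nu(dz')\,\frac{dx_k}{h(x)}\\
&\le e^{O(B)}\;\omega(dz)\;e^{D(z')}\nu(dz')\;\frac{dx_k}{h(x)} .
\end{align*}
Given $z$ and $z'$, all the coordinates of $x$ except $x_k$ are fixed. The integral over $x_k$ is therefore at most $4$, by Lemma~\ref{lem:chart}(2). The integral over $z'$ is bounded by \eqref{eq:moment}, since $S(z')\le3n$. Finally $\int_\Gamma H\,d\omega\le Z\cE(f)$ by Lemma~\ref{lem:chart}(1). Summing over the labels and absorbing powers of $N$ into $e^{O(B)}$,
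\[
\int_A\int_G\big(F(x)-F(y)\big)^2\nu(dy)\,\omega(dx)\le e^{(vN)^{1/3}+O(B)}\,Z\,\cE(f).
\]
Let $c_N$ be the $\nu$-average of $F$ over $G$. By Jensen's inequality and Lemma~\ref{lem:chart}(1), the left side is at least
\[
\nu(G)\int_A(F-c_N)^2d\omega\ge\tfrac12\,\nu(G)\,Z\int_{C_N}(f-c_N)^2d\mu .
\]
Since $\nu(G)$ is bounded below, Proposition~\ref{prop:chamber} follows. \qed

\section{Completion of the lower bounds}\label{sec:completion}

As in \cite[Section~VII]{AS}, we glue the local inequalities through their overlaps. On $\Mo$ the coordinates are positive and not all equal, so $N\eps=\sum_jq_j^2<N\max_jq_j$. Hence the chambers cover $\Mo$, and $\mu(U)\ge1/N$. By symmetry $\alpha=\mu(C_i\cap C_j)$ is the same for all $i\ne j$.

\begin{lemma}[the neck]\label{lem:neck}
$\alpha\ge\exp\{-b\sqrt N-(vN)^{1/3}-O(B)\}$.
\end{lemma}

\begin{proof}
We raise one coordinate of a typical point to the height $T=a\sqrt{N/2}$, which is $0$ when $\eps=2$. Let $t=T+\ln N$, and let $x=y+t\ue_1$ with $y\in G$. Then $Q(x)=Q(y)-T^2+O(t\ln N)$. By \eqref{eq:G} this is positive and equals $T^2+O(\sqrt N\ln N)$. So $x\in\Gamma$ and $h(x)=T+o(B)$.

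By Lemma~\ref{lem:chart}(3), $q_1(x)$ and $q_N(x)$ both equal $T+o(B)$, while the other coordinates are $O(\ln N)$. Also $q_1(x)\ge\ln N-O(1)>\eps$. Thus $q(x)\in C_1\cap C_N$. Since $\nu(G+t\ue_1)=e^{-t}\nu(G)$,
\begin{equation}\label{eq:neck}
Z\alpha\ge\omega(G+t\ue_1)\ge e^{-2T-O(B)} .
\end{equation}

It remains to bound $Z$. For $x\in\Gamma_0$ put $x'=(x_2,\dots,x_n)$. Lemma~\ref{lem:chart}(3) gives $a^2N\le h^2+x_1^2+D(x')^2+O(\sqrt N)$, so that $h+x_1\ge a\sqrt N-D(x')-O(B)$. On $\Gamma_0$ we therefore have
\[
d\omega\le e^{-a\sqrt N+O(B)}\;e^{D(x')}\nu(dx')\;\frac{dx_1}h .
\]
Integrate over $x_1$ by Lemma~\ref{lem:chart}(2), and over $x'$ by \eqref{eq:moment} with $n-1$ coordinates. With Lemma~\ref{lem:chart}(1) this gives
\[
Z\le NZ\mu(U)\le2N\omega(\Gamma_0)\le\exp\big\{-a\sqrt N+(vN)^{1/3}+O(B)\big\}.
\]
Combining this with \eqref{eq:neck} and \eqref{eq:T} proves the lemma.
\end{proof}

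\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Integrate $(c_i-c_N)^2\le2(f-c_i)^2+2(f-c_N)^2$ over $C_i\cap C_N$. Proposition~\ref{prop:chamber} gives $\alpha(c_i-c_N)^2\le4K\cE(f)$. Hence
\[
\Var_\mu f\le\sum_i\int_{C_i}(f-c_N)^2d\mu\le N\Big(2K+\frac{8K}\alpha\Big)\cE(f)\le\frac{10NK}\alpha\,\cE(f).
\]
By Lemma~\ref{lem:neck}, $\lambda_1\ge\exp\{-b\sqrt N-2(vN)^{1/3}-O(B)\}$. The claim follows because $v=20(\eps-1)^2$, $2\cdot20^{1/3}<6$ and $B=o(N^{1/3})$.
\end{proof}

\section*{Concluding summary}

We have recovered all the bounds of \cite{AS} on the spectral gap. In the fluid phase the gap comes from the convexity of the simplex and of the energy, together with a flow that raises the energy and expands volume. The critical value appears there as the factor $2-E$ in the divergence of this flow.

In the condensed phase the fluctuations inside a chamber cost at most $e^{O(N^{1/3})}$, so the neck alone sets the exponent:
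\[
b\sqrt N-O(\ln N)\le\ln\teq\le b\sqrt N+O(N^{1/3}),\qquad b=(\sqrt2-1)\sqrt{\eps-2}.
\]
The error $N^{1/3}$ comes from the Gaussian range of Lemma~\ref{lem:tail}, and we do not claim that it is optimal. The prefactor predicted in \cite{AS} and the true order of the gap at $\eps=2$ are not determined here.

\begin{thebibliography}{99}

\bibitem{Rumpf} B.~Rumpf, Simple statistical explanation for the localization of energy in nonlinear lattices with two conserved quantities, Phys. Rev. E \textbf{69}, 016618 (2004).

\bibitem{Chatterjee} S.~Chatterjee, A note about the uniform distribution on the intersection of a simplex and a sphere, J. Topol. Anal. \textbf{9}, 717 (2017), arXiv:1011.4043.

\bibitem{GILM} G.~Gradenigo, S.~Iubini, R.~Livi, and S.~N.~Majumdar, Localization transition in the discrete nonlinear Schr\"odinger equation: ensembles inequivalence and negative temperatures, J. Stat. Mech. (2021) 023201.

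\bibitem{ABPSV} C.~Arezzo, F.~Balducci, R.~Piergallini, A.~Scardicchio, and C.~Vanoni, Localization in the discrete non-linear Schr\"odinger equation and geometric properties of the microcanonical surface, J. Stat. Phys. \textbf{186}, 24 (2022).

\bibitem{AS} C.~Arezzo and A.~Scardicchio, An entropic barrier to equilibration in the discrete nonlinear Schr\"odinger equation: Rigorous bounds for the microcanonical Brownian motion, arXiv:2611.02025 (2026).

\bibitem{MeyersSerrin} N.~G.~Meyers and J.~Serrin, $H=W$, Proc. Natl. Acad. Sci. USA \textbf{51}, 1055 (1964).

\bibitem{Nagaev} A.~V.~Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I, Theory Probab. Appl. \textbf{14}, 51 (1969).

\bibitem{BKLP} F.~Brosset, T.~Klein, A.~Lagnoux, and P.~Petit, Large deviations at the transition for sums of Weibull-like random variables, arXiv:2007.08164.

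\bibitem{Prekopa} A.~Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).

\bibitem{BobkovLedoux} S.~G.~Bobkov and M.~Ledoux, From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities, Geom. Funct. Anal. \textbf{10}, 1028 (2000).

\bibitem{CEK} D.~Cordero-Erausquin and B.~Klartag, Interpolations, convexity and geometric inequalities, arXiv:1109.3652.

\bibitem{Colesanti} A.~Colesanti, From the Brunn--Minkowski inequality to a class of Poincar\'e-type inequalities, Commun. Contemp. Math. \textbf{10}, 765 (2008), arXiv:math/0703584.

\bibitem{KM} A.~V.~Kolesnikov and E.~Milman, Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds, Amer. J. Math. \textbf{140}, 1147 (2018), arXiv:1711.08825.

\bibitem{Rugh} H.~H.~Rugh, Dynamical approach to temperature, Phys. Rev. Lett. \textbf{78}, 772 (1997); A geometric, dynamical approach to thermodynamics, arXiv:chao-dyn/9703013.

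\bibitem{JS} M.~Jerrum and A.~Sinclair, Approximating the permanent, SIAM J. Comput. \textbf{18}, 1149 (1989).

\bibitem{MS} B.~Morris and A.~Sinclair, Random walks on truncated cubes and sampling 0-1 knapsack solutions, SIAM J. Comput. \textbf{34}, 195 (2004).

\bibitem{Spitzer} F.~Spitzer, A combinatorial lemma and its application to probability theory, Trans. Amer. Math. Soc. \textbf{82}, 323 (1956).

\end{thebibliography}

\end{document}
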